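\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\go}{\omega}
\newcommand{\tf}{\textsc{f}}

\begin{document}

\title[A short proof of the critical point shift]{A short proof of the critical point shift\\ for pinning at marginality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giacomin, Lacoin and Toninelli proved a lower bound on the gap between the quenched and annealed critical points of the pinning model with marginal disorder. Their proof and its refinement by Berger and Lacoin rest on coarse graining and on a fine analysis of a multilinear form of the disorder. We give a short proof of a stronger statement, which needs neither. If $\gb^2$ times the mean number of common points of two independent renewals in $\{1,\ldots,k\}$ exceeds a constant, then the gap is at least $1/k$. The main observation is that the low-degree part of the partition function has a size-biased second moment which can be bounded in a few lines, by orthogonality and Bonami's inequality. The bound is crude, but independent trials along the renewal make up for the loss.
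\\[6pt]
2020 \textit{Mathematics Subject Classification: 82B44, 60K35, 60K37.}
\\[6pt]
\textit{Keywords: Pinning Models, Marginal Disorder, Fractional Moments, Size Biasing, Hypercontractivity.}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Marginal disorder}
A pinning model describes a renewal process that collects random rewards at its points. Its behavior depends on the tail exponent $\alpha$ of the inter-arrival law. According to the Harris criterion, weak disorder changes the phase transition if $\alpha>1/2$ and does not if $\alpha<1/2$. The criterion is silent for $\alpha=1/2$, where opposite predictions were made in \cite{FLNO} and \cite{DHV}. Giacomin, Lacoin and Toninelli showed that the critical point does move \cite{GLT10}. In \cite{GLT11} they bounded the shift from below for general disorder and a large class of renewals.

This note gives a new proof of the main theorem of \cite{GLT11}, in its full generality. There are three steps.
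\begin{enumerate}
\item We cut trajectories after a fixed number of renewal steps. This yields a finite-volume criterion for delocalization, with no coarse graining.
\item We verify the criterion, given an event which is very rare for the disorder and only moderately rare for the size-biased disorder.
\item We obtain this event from a truncated expansion of the partition function.
\end{enumerate}

\subsection{The model and its critical point}
Let $\tau=\{\tau_j\}_{j\ge0}$ be a renewal process with law $\bP$, with $\tau_0=0$ and
\begin{equation}\label{eq:K}
K(n):=\bP(\tau_1=n)=\frac{L(n)}{n^{3/2}}\quad\text{for }n\in\N=\{1,2,\ldots\},\qquad \sum_{n\in\N}K(n)=1 .
\end{equation}
Here $L:(0,\infty)\to(0,\infty)$ is slowly varying, and $L^{-2}$ is integrable on bounded intervals, so that \eqref{eq:D} below makes sense. We use two standard properties of slow variation \cite[Ch.~1]{BGT}. First, $L(\lambda x)/L(x)\to1$ as $x\to\infty$, uniformly in $\lambda\in[1/2,1]$. Second, $L(x)=x^{o(1)}$, so that for some constant $C_K$
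\begin{equation}\label{eq:Krough}
C_K^{-1}\,n^{-8/5}\le K(n)\le C_K\,n^{-7/5}\qquad\text{for all }n\in\N .
\end{equation}
We also regard $\tau$ as a set, and write $\gd_n:=\ind_{\{n\in\tau\}}$.

The disorder $\go=\{\go_n\}_{n\in\N}$ is an IID sequence with law $\bbP$, mean zero and variance one. We assume that $M(t):=\bbE[e^{t\go_1}]$ is finite for all $t\in\R$. For $\gb\ge0$ and $h\in\R$ put $z_n:=e^{\gb\go_n}/M(\gb)$. The partition function and the free energy are
\begin{equation}
Z_N:=\bE\Big[\gd_N\prod_{n=1}^N(e^hz_n)^{\gd_n}\Big],\qquad
\tf(\gb,h):=\lim_{N\to\infty}\frac1N\,\bbE\log Z_N .
\end{equation}
The limit exists, is non-negative and is non-decreasing in $h$. The critical point is $h_c(\gb):=\sup\{h:\tf(\gb,h)=0\}$. Since $\bbE z_n=1$, the annealed critical point is $h_c(0)$, which equals $0$. See \cite{Book} for these basic facts.

\subsection{The intersection of two renewals}
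Set $u(n):=\bP(n\in\tau)$ and
\begin{equation}\label{eq:D}
D(k):=\sum_{n=1}^ku(n)^2,\qquad \tL(x):=\int_0^x\frac{\mathrm{d}y}{(1+y)L(y)^2}.
\end{equation}
Thus $D(k)$ is the mean number of points of $\{1,\ldots,k\}$ shared by two independent copies of $\tau$. The second moment heuristics of \cite{DHV} suggest that disorder is felt at scale $k$ once $\gb^2D(k)$ is of order one.

Under \eqref{eq:K}, the local renewal theorem \cite[Th.~B]{Doney} states that $u(n)\sim(2\pi\sqrt n\,L(n))^{-1}$. The part of the integral in \eqref{eq:D} over $[n-1,n]$ is asymptotic to $1/(nL(n)^2)$, and $u(n)\ge K(n)>0$. Hence there is $c_1>0$ such that
\begin{equation}\label{eq:DL}
D(k)\ge c_1\tL(k)\qquad\text{for all }k\in\N .
\end{equation}
This inequality serves only to translate our bound into the notation of \cite{GLT11}.

\subsection{Review of earlier results and methods}
For $\alpha<1/2$ the two critical points agree at small $\gb$ \cite{A,T}, and for $\alpha>1/2$ they differ for all $\gb>0$ \cite{AZ,DGLT}. Consider $\alpha=1/2$, with $L$ converging to a positive constant. The shift is then at most $\exp(-c\gb^{-2})$ \cite{A,T}. The lower bound $\exp(-c\gb^{-b})$ was proved with $b=4$ in \cite{GLT10} and with any $b>2$ in \cite{GLT11}. Berger and Lacoin \cite{BL} reached $b=2$ and found the sharp constant. They also proved, for general $L$, that there is a shift for all $\gb>0$ if and only if $D$ is unbounded.

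These lower bounds combine the fractional moment method of \cite{DGLT} with coarse graining and a change of measure. The change of measure is built from a $q$-linear form in $\go$, with $q$ fixed in \cite{GLT11} and growing with the scale in \cite{BL}. The hard part is to show that this form is large with probability close to one when the disorder is tilted along $\tau$. In \cite{GLT11} this takes a diagram expansion and a limit theorem for weighted local times. Recent work on two-dimensional directed polymers \cite{BCT,BTZ} streamlines the scheme, notably by deriving the statistic from the chaos expansion. It still uses coarse graining and concentration under the tilted law.

Our plan is instead that of Junk and Lacoin \cite[Sections 3 and 4]{JL} for directed polymers in dimension $d\ge3$. They amplify a moderately rare event by independent trials along the spine of the size-biased law \cite{Birkner}, and conclude with the criterion of Comets and Vargas \cite{CV}. Steps (1) and (2) adapt this argument to pinning, with the number of renewal steps in the role of time, as in \cite{CdH}.

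The tools in step (3) are also known. The expansion is the polynomial chaos expansion of \cite{CSZ}. Its truncation is called the low-degree likelihood ratio in statistics, where it is used together with hypercontractivity (see \cite{KWB}). The fourth moment inequality goes back to Bonami \cite{Bonami}. What we add is Lemma~\ref{th:event}, which combines these tools with the renewal property and replaces the hard part of \cite{GLT11,BL}.

\subsection{The main result}
For $\gb,A>0$ and an integer $q\ge2$ define
\begin{equation}\label{eq:Delta}
\Delta(\gb;q,A):=\Big(\inf\big\{n\in\N:\ \tL(n)/L(n)^{2/(q-1)}\ge A\gb^{-2q/(q-1)}\big\}\Big)^{-1}.
\end{equation}
The following is the main theorem of \cite{GLT11}.

\begin{theorem}\label{th:main}
Suppose that $L(x)=o\big((\log x)^{1/2-\epsilon}\big)$ as $x\to\infty$, where $\epsilon\in(0,1/2]$. Given $\gb_0>0$ and an integer $q>1/(2\epsilon)$, one can find $A>0$ such that
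\[
h_c(\gb)-h_c(0)\ge\Delta(\gb;q,A)>0\qquad\text{for all }\gb\in(0,\gb_0].
\]
\end{theorem}

We deduce it from a statement which involves neither $q$ nor a growth condition on $L$.

\begin{theorem}\label{th:strong}
Given $\gb_0>0$, there is $B>0$ such that for all $\gb\in(0,\gb_0]$ and $k\in\N$,
\[
\gb^2D(k)\ge B\quad\Longrightarrow\quad h_c(\gb)\ge 1/k .
\]
\end{theorem}

Taking the smallest admissible $k$ and using \eqref{eq:DL}, we also recover two of the improvements due to \cite{BL}. Our argument does not give the sharp constant of that paper.

\begin{cor}
If $\sum_n1/(nL(n)^2)=\infty$, then $h_c(\gb)>0$ for all $\gb>0$. If $L(x)\sim a(\log x)^\nu$ with $a>0$ and $\nu<1/2$, then $h_c(\gb)\ge\exp(-c\gb^{-2/(1-2\nu)})$ for some $c>0$ and all $\gb\in(0,1]$.
\end{cor}

Sections~\ref{sec:fm}, \ref{sec:trials} and \ref{sec:event} carry out steps (1), (2) and (3), in this order.

\section{The fractional moment argument}\label{sec:fm}

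In this section we reduce both theorems to one estimate, Proposition~\ref{th:rho}.

\subsection{The choice of the scale}

\begin{proof}[Proof of Theorem~\ref{th:main}, given Theorem~\ref{th:strong}]
Note that $q\ge2$. For large $y$ we have $L(y)^2\le(\log y)^{1-2\epsilon}$. So for large $n$ we have $\tL(n)\ge c(\log n)^{2\epsilon}$ with some $c>0$, and
\[
\tL(n)^{q-1}/L(n)^2\ge c^{q-1}(\log n)^{2\epsilon q-1}\longrightarrow\infty .
\]
Therefore $k:=1/\Delta(\gb;q,A)$ is finite for every $A$. Restricting the integral in \eqref{eq:D} to $[n/2,n]$ gives $\liminf_n\tL(n)L(n)^2\ge\log2$, so $c_2:=\inf_{n\in\N}\tL(n)L(n)^2$ is positive. Raise the inequality in \eqref{eq:Delta}, at $n=k$, to the power $q-1$ and rearrange:
\[
\big(\gb^2\tL(k)\big)^q\ge A^{q-1}\tL(k)L(k)^2\ge c_2A^{q-1}.
\]
By \eqref{eq:DL}, $\gb^2D(k)\ge c_1(c_2A^{q-1})^{1/q}$. This is at least $B$ for a large enough $A$, which does not depend on $\gb$.
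\end{proof}

From now on $\gb_0$ is fixed and $\gb\in(0,\gb_0]$. Let
\[
\xi_n:=z_n-1,\qquad \sigma^2:=\bbE[\xi_1^2].
\]
The $\xi_n$ are IID and centered, and have moments of all orders. By dominated convergence, $\gb\mapsto\xi_1/\gb$ extends to a continuous map from $[0,\gb_0]$ to $L^4(\bbP)\setminus\{0\}$, with value $\go_1$ at $0$. We may thus fix a constant $\kappa\ge4$ such that
\begin{equation}\label{eq:kappa}
\gb^2\le\kappa\,\sigma^2\quad\text{and}\quad 3\,\bbE[\xi_1^4]\le\kappa^2\sigma^4\qquad\text{for all }\gb\in(0,\gb_0].
\end{equation}

\subsection{A criterion involving $k$ renewal steps}
Let $\gamma:=5/6$. For $j,t\in\N$ set
\begin{equation}
Y_j(t):=\bE\big[z_{\tau_1}\cdots z_{\tau_j}\ind_{\{\tau_j=t\}}\big],\qquad
\rho_j:=\sum_{t\in\N}\bbE\big[Y_j(t)^\gamma\big].
\end{equation}
The variable $Y_j(t)$ depends only on $\go_1,\ldots,\go_t$, and its mean is $\bP(\tau_j=t)$.

\begin{lemma}\label{th:criterion}
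If $\rho_k\le1/e$, then $h_c(\gb)\ge1/k$.
\end{lemma}

\begin{proof}
Let $\theta$ be the shift on $\go$. Decomposing according to the number of steps, and according to the value of $\tau_i$, we get
\[
Z_N=\sum_{j\ge1}e^{hj}\,Y_j(N),\qquad
Y_{i+j}(t)=\sum_{y=1}^{t-1}Y_i(y)\,\big(Y_j(t-y)\circ\theta^y\big).
\]
The two factors in the last sum are independent. The inequality $(\sum x_i)^\gamma\le\sum x_i^\gamma$, for $x_i\ge0$, therefore gives
\[
\bbE[Z_N^\gamma]\le\sum_{j\ge1}e^{\gamma hj}\rho_j,\qquad \rho_{i+j}\le\rho_i\,\rho_j .
\]
By Jensen's inequality and \eqref{eq:Krough}, $\rho_1\le\sum_tK(t)^\gamma<\infty$. Together with $\rho_k\le1/e$, this shows that $\sup_je^{j/k}\rho_j<\infty$. For $h=1/k$ the series above then converges, because $\gamma<1$. Hence $\bbE\log Z_N\le\gamma^{-1}\log\bbE[Z_N^\gamma]$ is bounded above uniformly in $N$, and $\tf(\gb,1/k)=0$.
\end{proof}

The next proposition is proved in Section~\ref{sec:trials}. The exponents in it and in its proof are not optimized.

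\begin{proposition}\label{th:rho}
There is $k_0$, depending only on $C_K$ and $\kappa$, such that $\rho_k\le1/e$ whenever $k\ge k_0$ and $\sigma^2D(k)\ge\kappa^{600}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:strong}]
Take $B:=\max(\kappa^{601},\gb_0^2k_0)$ and suppose that $\gb^2D(k)\ge B$. Then $\sigma^2D(k)\ge\kappa^{600}$ by \eqref{eq:kappa}, and $k\ge D(k)\ge k_0$. Apply Proposition~\ref{th:rho} and Lemma~\ref{th:criterion}.
\end{proof}

\section{The change of measure (proof of Proposition~\ref{th:rho})}\label{sec:trials}

Define the size-biased law $\hP$ of the pair $(\tau,\go)$ as follows. First sample $\tau$ from $\bP$. Then sample the $\go_i$ independently, with the original law if $i\notin\tau$, and with the law tilted by the density $z_i$ if $i\in\tau$. If $f$ is an integrable function of $\tau$ and $\go_1,\ldots,\go_t$, then
\begin{equation}\label{eq:sb}
\hE[f]=\bE\,\bbE\Big[f\prod_{i=1}^tz_i^{\gd_i}\Big].
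\end{equation}
Under $\hP$ the words $(\go_{\tau_{j-1}+1},\ldots,\go_{\tau_j})$, $j\in\N$, are IID. Indeed their lengths are IID, and given the lengths all letters are independent, with only the last letter of each word tilted.

Let $G$ be an event that depends only on $\go_1,\ldots,\go_t$. We use H\"older's inequality and $\bbE Y_k(t)\le1$ on $G$, and Jensen's inequality and \eqref{eq:sb} on $G^c$. This gives
\begin{equation}\label{eq:holder}
\bbE\big[Y_k(t)^\gamma\big]\le\bbP(G)^{1-\gamma}+\big(\bbE[Y_k(t)\ind_{G^c}]\big)^\gamma
=\bbP(G)^{1/6}+\hP(\tau_k=t,\ G^c)^{5/6}.
\end{equation}
We shall build $G$ from the next lemma, which is proved in Section~\ref{sec:event}. The important feature is that its second bound does not deteriorate as $\sigma^2D(k)$ grows.

\begin{lemma}\label{th:event}
Let $k,m\in\N$ and $n:=mk$. There is a Borel set $\Gamma\subset\R^n$ such that the event $E:=\{(\go_1,\ldots,\go_n)\in\Gamma\}$ satisfies
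\[
\bbP(E)\le4\big(\sigma^2D(k)\big)^{-m}\qquad\text{and}\qquad\hP(E)\ge\tfrac14\,\kappa^{-m}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{th:rho}]
Below, ``large $k$'' and $O(\cdot)$ refer to constants that depend only on $C_K$ and $\kappa$.

\smallskip\noindent
{\it Step 1: a rare event.}
Apply Lemma~\ref{th:event} with $m:=\lceil\frac14\log_\kappa k\rceil$, so that $k^{1/4}\le\kappa^m\le\kappa k^{1/4}$. Since $\sigma^2D(k)\ge\kappa^{600}$, we obtain
\begin{equation}\label{eq:E}
\bbP(E)\le4k^{-150},\qquad\hP(E)\ge\frac{k^{-1/4}}{4\kappa}.
\end{equation}
Let $G_t$ be the event that $(\go_{x+1},\ldots,\go_{x+n})\in\Gamma$ for some integer $x$ with $0\le x\le t-n$. It depends only on $\go_1,\ldots,\go_t$, and a union bound gives
\begin{equation}\label{eq:G1}
\bbP(G_t)\le4t\,k^{-150}.
\end{equation}

\smallskip\noindent
{\it Step 2: independent trials.}
Let $s:=\lceil k^{2/3}\rceil$ and $r:=\lfloor k/s\rfloor$. Consider the $r$ pieces
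\[
(\go_{\tau_{is}+1},\ldots,\go_{\tau_{(i+1)s}}),\qquad i=0,\ldots,r-1 .
\]
Each consists of $s$ consecutive words, so they are IID under $\hP$. Call a piece \emph{successful} if it has at least $n$ letters and its first $n$ letters form a vector of $\Gamma$. This has probability $p\ge\hP(E)-\bP(\tau_s<n)$. By \eqref{eq:Krough} we have $\bP(\tau_1\ge n)\ge C_K^{-1}n^{-3/5}$, and so
\[
\bP(\tau_s<n)\le\bP(\tau_1<n)^s\le\exp\big(-C_K^{-1}s\,n^{-3/5}\big)\le\exp\big(-C_K^{-1}k^{1/15}m^{-3/5}\big).
\]
As $m=O(\log k)$, this decays faster than any power of $k$. For large $k$ we thus have $p\ge k^{-1/4}/(8\kappa)$ by \eqref{eq:E}, and also $r\ge k^{1/3}/2$.

If $\tau_k=t$, all $r$ pieces lie in $\{1,\ldots,t\}$, and a single successful piece makes $G_t$ occur. Hence, for large $k$ and every $t$,
\begin{equation}\label{eq:G2}
\hP(\tau_k=t,\ G_t^c)\le(1-p)^r\le\exp\Big(-\frac{k^{1/12}}{16\kappa}\Big).
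\end{equation}

\smallskip\noindent
{\it Step 3: the sum over the endpoint.}
Inserting \eqref{eq:G1} and \eqref{eq:G2} into \eqref{eq:holder}, we find
\[
\sum_{t\le k^{18}}\bbE\big[Y_k(t)^\gamma\big]\le k^{18}\Big[\big(4k^{-132}\big)^{1/6}+\exp\Big(-\frac{5k^{1/12}}{96\kappa}\Big)\Big]=O(k^{-4}).
\]
For larger $t$ the annealed bound is enough. If $\tau_k=t$, one of the $k$ increments is at least $t/k$. So by \eqref{eq:Krough},
\[
\bP(\tau_k=t)\le k\sum_{y\ge t/k}K(y)\,\bP(\tau_{k-1}=t-y)\le k\max_{y\ge t/k}K(y)\le C_K\,k^{12/5}\,t^{-7/5}.
\]
Jensen's inequality now gives
\[
\sum_{t>k^{18}}\bbE\big[Y_k(t)^\gamma\big]\le\sum_{t>k^{18}}\bP(\tau_k=t)^{5/6}\le C_K^{5/6}\,k^2\sum_{t>k^{18}}t^{-7/6}=O(k^{-1}).
\]
Altogether $\rho_k=O(k^{-1})$, which is at most $1/e$ for large $k$.
\end{proof}

\section{The low-degree estimates (proof of Lemma~\ref{th:event})}\label{sec:event}

In this section $S$ ranges over the subsets of $\{1,\ldots,n\}$, and $\xi_S:=\prod_{i\in S}\xi_i$. These variables are orthogonal in $L^2(\bbP)$, with $\bbE[\xi_S^2]=\sigma^{2|S|}$. We need the following form of Bonami's inequality. Its standard proof (see \cite[\S9.1]{OD}) is given at the end of the section.

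\begin{lemma}\label{th:bonami}
If $X$ is a linear combination of the $\xi_S$ with $|S|\le m$, then $\bbE[X^4]^{1/2}\le\kappa^m\,\bbE[X^2]$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{th:event}]
By \eqref{eq:sb}, the law of $(\go_1,\ldots,\go_n)$ under $\hP$ has density
\[
W:=\bE\Big[\prod_{i=1}^n(1+\gd_i\xi_i)\Big]=\sum_S\bP(S\subset\tau)\,\xi_S
\]
with respect to its law under $\bbP$. Let $W_j$ be the part of this sum with $|S|\le j$. By orthogonality,
\[
a_j:=\bbE[W_j^2]=\sum_{|S|\le j}w(S),\qquad\text{where }w(S):=\sigma^{2|S|}\,\bP(S\subset\tau)^2 .
\]
Here $w(\emptyset)=1$. For $S=\{i_1<\cdots<i_l\}$ and $i_0:=0$, the renewal property gives
\begin{equation}\label{eq:w}
w(S)=\prod_{j=1}^l\sigma^2u(i_j-i_{j-1})^2 .
\end{equation}
This product form has two consequences:
\begin{equation}\label{eq:a}
a_m\ge\big(\sigma^2D(k)\big)^m\qquad\text{and}\qquad a_{2m}\le a_m^2 .
\end{equation}
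For the first, keep only the sets with $l=m$ and all gaps $i_j-i_{j-1}$ at most $k$. Every such choice of gaps is allowed, since $n=mk$. For the second, associate with a set $S$ of size $l\le2m$ the pair
\[
(S_1,S_2):=\begin{cases}(S,\emptyset)&\text{if }l\le m,\\
\big(\{i_1,\ldots,i_m\},\ \{i_{m+1}-i_m,\ldots,i_l-i_m\}\big)&\text{if }l>m.\end{cases}
\]
Both $S_1$ and $S_2$ are subsets of $\{1,\ldots,n\}$ with at most $m$ elements. The pair determines $S$, and $w(S)=w(S_1)w(S_2)$ by \eqref{eq:w}. Summing over $S$ proves the second inequality.

Now set
\[
X:=W_m,\qquad E:=\{X\ge a_m/2\}.
\]
Markov's inequality gives $\bbP(E)\le4\,\bbE[X^2]/a_m^2=4/a_m$. In view of \eqref{eq:a}, the first bound of the lemma follows.

For the second bound we look at two moments of $X$ under $\hP$. By orthogonality,
\[
\hE[X]=\bbE[WX]=a_m .
\]
Next, $X^2$ is a linear combination of products $\xi_{S'}\xi_{S''}$ with $|S'\cup S''|\le2m$. If $|S|>2m$, some element of $S$ lies outside $S'\cup S''$, and then $\bbE[\xi_S\xi_{S'}\xi_{S''}]=0$. So $W-W_{2m}$ is orthogonal to $X^2$. The Cauchy--Schwarz inequality, Lemma~\ref{th:bonami} and \eqref{eq:a} now give
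\begin{equation}\label{eq:key}
\hE[X^2]=\bbE[W_{2m}X^2]\le a_{2m}^{1/2}\;\bbE[X^4]^{1/2}\le\kappa^ma_m^2 .
\end{equation}
We finish with the Paley--Zygmund argument. Since $X<a_m/2$ on $E^c$,
\[
\frac{a_m}2\le\hE[X\ind_E]\le\hE[X^2]^{1/2}\,\hP(E)^{1/2}\le\kappa^{m/2}a_m\,\hP(E)^{1/2}.
\]
That is, $\hP(E)\ge\kappa^{-m}/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:bonami}]
We use induction on the number $n$ of variables, for all $m\ge0$ at once. If $n=0$ or $m=0$, then $X$ is constant and the claim is clear. Otherwise write $X=U+\xi_nV$, where $U$ and $V$ are multilinear in $\xi_1,\ldots,\xi_{n-1}$, of degrees at most $m$ and $m-1$. Put $x:=\bbE[U^2]$ and $y:=\sigma^2\bbE[V^2]$, so that $\bbE[X^2]=x+y$.

Expand $X^4$. The term $4U^3\xi_nV$ has mean zero, and $4U(\xi_nV)^3\le2U^2(\xi_nV)^2+2(\xi_nV)^4$. Hence
\begin{align*}
\bbE[X^4]&\le\bbE[U^4]+8\sigma^2\,\bbE[U^2V^2]+3\,\bbE[\xi_n^4]\,\bbE[V^4]\\
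&\le\kappa^{2m}x^2+8\kappa^{2m-1}xy+\kappa^{2m}y^2\ \le\ \kappa^{2m}(x+y)^2 .
\end{align*}
The second inequality uses Cauchy--Schwarz, the induction hypothesis and \eqref{eq:kappa}. The third uses $\kappa\ge4$.
\end{proof}

\end{document}
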